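# A short proof of the Dirichlet form comparison for random transpositions on derangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that every function on the derangements of $\{1,\dots,n\}$ extends to the symmetric group with only a constant-factor increase in its random-transposition Dirichlet form. We give a short, self-contained proof. We allow fixed points one at a time and extend by averaging. Each of the $n$ steps multiplies the energy by at most $n/(n-3)$. For $n\ge 10$ this lowers the constant from more than $81$ to less than $14$, and the proof works in the optimal range $n\ge4$.

## 1. The theorem

Let $S_n$ be the group of permutations of $[n]=\{1,\dots,n\}$, with product $(xy)(i)=x(y(i))$. Let $D_n\subset S_n$ be the set of derangements, that is, permutations without fixed points.

Join $x,y\in S_n$ by an edge, written $x\sim y$, if they differ in exactly two positions. Equivalently, $y=xs$ for a transposition $s$, or $y=tx$ for a transposition $t$. For $A\subseteq S_n$ and a real function $f$ defined on $A$, the *energy* of $f$ on $A$ is the sum over unordered edges

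$$
E_A(f)=\sum_{\{x,y\}\subseteq A,\ x\sim y}\bigl(f(x)-f(y)\bigr)^2 .
$$

Let $K$ be the $\frac12$-lazy random transposition walk on $S_n$. Let $Q$ be its Metropolis restriction to $D_n$, which rejects moves out of $D_n$. Both walks move to each available neighbour with probability $1/(n(n-1))$, and both have uniform stationary distributions. Their Dirichlet forms are therefore

$$
\mathcal E_K(g,g)=\frac{E_{S_n}(g)}{n(n-1)\,n!},
\qquad
\mathcal E_Q(f,f)=\frac{E_{D_n}(f)}{n(n-1)\,|D_n|}.
\tag{1}
$$

(In the displayed definition of $Q$ in [7], the off-diagonal entry $1/d$ should read $1/(2d)$, so that the rows sum to one. Here $d=\binom n2$.)

### Previous work

The main result of Smith [7, Theorem 7] is the following. For $n\ge10$, every $f:D_n\to\mathbb R$ has an extension $\hat f$ to $S_n$ with

$$
\mathcal E_K(\hat f,\hat f)\le 22(e+1)(1+\epsilon_n)\,\mathcal E_Q(f,f),
\qquad |\epsilon_n|\le \frac{13}{n}.
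$$

Conversely, every extension $g$ of $f$ satisfies $\mathcal E_K(g,g)\ge\frac1{2e}\mathcal E_Q(f,f)$.

Smith's proof builds on the path method of Diaconis and Saloff-Coste [1]. It assigns to each permutation a random derangement, proves an order-indifference lemma for this assignment, and couples the assignments of adjacent permutations. It then constructs flows in six cases, several with subcases, and estimates their congestion case by case. The resulting constant exceeds $22(e+1)>81$.

I know of no other proof of this theorem. Mendonça [6] studies the walk numerically and quotes Smith's result. Tikhomirov and Youssef [8] develop a more elaborate extension method for a different chain, the switch chain on regular bipartite graphs.

### What is new

Put

$$
p_n=\frac{|D_n|}{n!},\qquad C_n=\Bigl(\frac n{n-3}\Bigr)^n .
$$

**Theorem.** *Let $n\ge4$. There is a linear, positivity-preserving extension map $f\mapsto\hat f$ from functions on $D_n$ to functions on $S_n$ such that*

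$$
\mathcal E_K(\hat f,\hat f)\le p_nC_n\,\mathcal E_Q(f,f).
$$

*The constant $p_nC_n$ is less than $14$ for $n\ge10$ and tends to $e^2$. Conversely, every extension $g$ of $f$ satisfies*

$$
\mathcal E_K(g,g)\ge\tfrac13\,\mathcal E_Q(f,f).
$$

This contains both parts of Smith's theorem, with $\epsilon_n=0$. No upper bound of this kind holds for $n=3$, because $D_3$ consists of two non-adjacent vertices of a connected graph.

The main contribution is the proof, which rests on two observations.

1. If fixed points are allowed one at a time, distinct new vertices have disjoint sets of old neighbours. This makes the edge counting immediate.
2. Some pairs of these neighbours may lack a two-step path through old vertices. A one-line variance inequality lets us discard those pairs, so no detours are needed.

Inserting a fixed point at a uniformly random place, and the two-step path in (5) below, are ideas already present in [7]. We use no result from that paper.

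## 2. Proof

For $0\le m\le n$ let

$$
\Omega_m=\{x\in S_n:\ x(i)\ne i\text{ for all }i>m\},
$$

so that $D_n=\Omega_0\subseteq\Omega_1\subseteq\dots\subseteq\Omega_n=S_n$.

**Lemma.** *Let $n\ge4$ and $1\le m\le n$. Extend $f:\Omega_{m-1}\to\mathbb R$ to $\Omega_m$ by giving each new vertex the average of $f$ over its neighbours in $\Omega_{m-1}$. Then*

$$
E_{\Omega_m}(f)\le\frac n{n-3}\,E_{\Omega_{m-1}}(f).
$$

**Proof.** Write $A=\Omega_{m-1}$ for the old vertices and $N=\{x\in\Omega_m:x(m)=m\}$ for the new ones. The indices $j,k$ range over $[n]\setminus\{m\}$.

For $x\in N$ put $x_j=x\,(m\ j)$. This permutation fixes neither $m$ nor $j$ and agrees with $x$ elsewhere, so it lies in $A$. All other neighbours of $x$ fix $m$. Hence

$$
f(x)=\frac1{n-1}\sum_j f(x_j).
$$

Since $j$ is the position of the value $m$ in $x_j$,

$$
\text{the permutation }x_j\text{ determines both }j\text{ and }x. \tag{2}
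$$

*Edges inside $N$.* Let $x,y\in N$ with $y=tx$ for a transposition $t$. Then $y_j=tx_j$, so $\{x_j,y_j\}$ is an edge in $A$. By (2), this edge determines $j$ and $\{x,y\}$. Thus Cauchy–Schwarz gives

$$
E_N(f)\le\frac1{n-1}\sum_{\{x,y\}\subseteq N,\ x\sim y}\ \sum_j\bigl(f(x_j)-f(y_j)\bigr)^2
\le\frac{E_A(f)}{n-1}. \tag{3}
$$

*Edges between $N$ and $A$.* Fix $x\in N$ and put $a_j=f(x_j)-f(x)$, so that $\sum_j a_j=0$. The edges from $x$ to $A$ have total energy $V(x)=\sum_j a_j^2$.

Call an ordered pair $(j,k)$ *good* for $x$ if $j\ne k$ and $j\ne x(k)$. Since $x$ permutes $[n]\setminus\{m\}$, we have $\sum_k(a_{x(k)}-a_k)^2\le4V(x)$. Therefore

$$
\sum_{(j,k)\text{ good}}(a_j-a_k)^2
=2(n-1)V(x)-\sum_k(a_{x(k)}-a_k)^2
\ge2(n-3)V(x). \tag{4}
$$

For a good pair put $x_{jk}=x\,(m\ j)(j\ k)$. The permutations $x_j,x_{jk},x_k$ agree with $x$ outside the positions $m,j,k$. At those positions their values are

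$$
\begin{array}{c|ccc}
 & m & j & k\\ \hline
x_j & x(j) & m & x(k)\\
x_{jk} & x(j) & x(k) & m\\
x_k & x(k) & x(j) & m
\end{array}
\tag{5}
$$

As $x(k)\ne j$, the middle row has no fixed point. So $x_j\sim x_{jk}\sim x_k$ is a path in $A$. Now $a_j-a_k=f(x_j)-f(x_k)$, so (4) and the inequality $(u-v)^2\le2u^2+2v^2$ give

$$
(n-3)V(x)\le\sum_{(j,k)\text{ good}}
\Bigl[\bigl(f(x_j)-f(x_{jk})\bigr)^2+\bigl(f(x_k)-f(x_{jk})\bigr)^2\Bigr]. \tag{6}
$$

As $x$ and the good pair $(j,k)$ vary, the directed edges $(x_j,x_{jk})$ and $(x_k,x_{jk})$ are all distinct. Indeed, the first vertex determines $x$, by (2). The second vertex then determines $(j,k)$, because $x^{-1}x_{jk}$ is the cycle $m\mapsto j\mapsto k\mapsto m$. Finally, $x_j\ne x_k$.

Each edge of $A$ has two directions, so summing (6) over $x\in N$ gives

$$
\sum_{x\in N}V(x)\le\frac{2E_A(f)}{n-3}. \tag{7}
$$

By (3) and (7),

$$
E_{\Omega_m}(f)=E_A(f)+E_N(f)+\sum_{x\in N}V(x)
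\le\Bigl(1+\frac1{n-1}+\frac2{n-3}\Bigr)E_A(f)
\le\frac n{n-3}E_A(f).\qquad\blacksquare
$$

**Proof of the Theorem.** Apply the Lemma for $m=1,\dots,n$. The resulting extension map is linear and preserves positivity, and

$$
E_{S_n}(\hat f)\le C_nE_{D_n}(f).
$$

For any extension $g$, dropping the edges not contained in $D_n$ gives $E_{S_n}(g)\ge E_{D_n}(f)$. By (1), these two inequalities read

$$
\mathcal E_K(\hat f,\hat f)\le p_nC_n\,\mathcal E_Q(f,f),
\qquad
\mathcal E_K(g,g)\ge p_n\,\mathcal E_Q(f,f).
$$

By inclusion–exclusion, $p_n=\sum_{i=0}^n(-1)^i/i!$. This lies in $[\frac13,\frac38]$ and tends to $1/e$. Also $\log C_n=\sum_{r\ge1}3^r/(r\,n^{r-1})$ decreases to $3$. Hence $p_nC_n\to e^2$, and for $n\ge10$,

$$
p_nC_n\le\tfrac38\bigl(\tfrac{10}7\bigr)^{10}<\tfrac38\cdot36<14.\qquad\blacksquare
$$

## 3. Spectral gap and log-Sobolev constant

Smith's Corollary 8 follows by the usual argument, which we include for completeness. For a reversible kernel $P$ with stationary distribution $\pi$, the spectral gap $\lambda(P)$ and the log-Sobolev constant $\alpha(P)$ are the largest constants such that, for all $f$,

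$$
\lambda(P)\operatorname{Var}_\pi(f)\le\mathcal E_P(f,f),
\qquad
\alpha(P)\operatorname{Ent}_\pi(f^2)\le\mathcal E_P(f,f).
$$

We use two known facts about the walk on $S_n$: $\lambda(K)=1/(n-1)$ [3], and $\alpha(K)\ge c/(n\log n)$ for an absolute constant $c>0$ [2, 5].

**Corollary.** *For $n\ge4$,*

$$
\lambda(Q)\ge\frac1{C_n(n-1)},\qquad \alpha(Q)\ge\frac{c}{C_n\,n\log n}.
$$

*In particular, $\lambda(Q)=\Omega(1/n)$ and $\alpha(Q)=\Omega(1/(n\log n))$.*

**Proof.** Following Holley and Stroock [4], write

$$
\operatorname{Var}_\pi(f)=\inf_{b\in\mathbb R}\mathbb E_\pi\bigl[(f-b)^2\bigr],
\qquad
\operatorname{Ent}_\pi(f^2)=\inf_{b>0}\mathbb E_\pi\Bigl[f^2\log\frac{f^2}b-f^2+b\Bigr].
$$

Both integrands are nonnegative. Let $\mu$ and $\nu$ be uniform on $S_n$ and $D_n$ respectively. Then $\nu=\mu/p_n$ on $D_n$, so

$$
\operatorname{Var}_\nu(f)\le\frac{\operatorname{Var}_\mu(\hat f)}{p_n}
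\le\frac{\mathcal E_K(\hat f,\hat f)}{p_n\lambda(K)}
\le\frac{C_n}{\lambda(K)}\,\mathcal E_Q(f,f).
$$

The same inequalities hold with entropy and $\alpha(K)$ in place of variance and $\lambda(K)$. $\blacksquare$

## Appendix. The general flow bound

Smith derives his theorem from a general flow bound [7, Theorem 4]. That bound is not used above. We record his argument for it in condensed form, with no claim of novelty.

Let $K$ and $Q$ now be any reversible kernels on finite sets $\widehat\Omega\supseteq\Omega$, with positive stationary distributions $\mu$ and $\nu$. Fix the following data:

- probability measures $P_x$ on $\Omega$, for $x\in\widehat\Omega$, with $P_x=\delta_x$ for $x\in\Omega$;
- a coupling $P_{x,y}$ of $P_x$ and $P_y$ whenever $K(x,y)>0$;
- for each $a,b\in\Omega$, a distribution on paths from $a$ to $b$ in the graph of $Q$. By erasing loops, we may assume that no path repeats an edge.

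Put $\hat f(x)=\sum_aP_x(a)f(a)$. Draw $(X,Y)$ with law $\mu(x)K(x,y)$, and swap $X$ and $Y$ if only $Y$ lies in $\Omega$. Draw $(a,b)$ from $P_{X,Y}$, and then draw a path $\gamma$ from $a$ to $b$. Then $\hat f(X)-\hat f(Y)$ is the conditional expectation of $\sum_{(q,r)\in\gamma}(f(q)-f(r))$ given $(X,Y)$. By Jensen's inequality and Cauchy–Schwarz,

$$
\mathcal E_K(\hat f,\hat f)
\le\frac12\,\mathbb E\Bigl[|\gamma|\sum_{(q,r)\in\gamma}\bigl(f(q)-f(r)\bigr)^2\Bigr]
\le\Biggl(\max_{Q(q,r)>0}\frac{\mathbb E\bigl[|\gamma|\,\mathbf 1_{(q,r)\in\gamma}\bigr]}{\nu(q)Q(q,r)}\Biggr)\mathcal E_Q(f,f).
$$

Splitting the last expectation according to whether two, one or none of $X,Y$ lie in $\Omega$ gives the three sums in Smith's constant $\mathcal A$.
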